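\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Finiteness and non-uniqueness of the emergent traits\\ in a heterogeneous environment with nonlocal dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady states of a population structured by space and by a phenotypic trait, as the effect of the mutations vanishes. L\'eculier and Mirrahimi proved, in one space dimension, that they converge along subsequences. They expected the limit to be a finite sum of Dirac masses in the trait, and left its uniqueness open. We extend their theorem to every space dimension and to a class of dispersion operators that includes the Dirichlet fractional Laplacian, and we identify the spatial profile of the limit. We prove that the limit is a finite sum of Dirac masses for a class of analytic growth rates. For the quadratic growth rate, we bound the number of masses explicitly. Finally, we show that uniqueness is false, even for the quadratic growth rate on an interval: for every $k$, a suitable smooth kernel and suitable parameters give $k+1$ families of steady states, converging to one monomorphic and $k$ dimorphic populations.
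\end{abstract}

\section{Introduction}

\subsection{The model and motivations}

Let $n_\e(x,\theta)$ be the equilibrium density of the individuals located at $x\in\Omega$ and carrying the trait $\theta\in\Theta=[-A,A]$. We consider the equation
\begin{equation}\label{E}\tag{E}
\left\{
\begin{aligned}
&-\e^2\partial_{\theta\theta}n_\e+\D n_\e=n_\e\big(R(x,\theta)-\rho_\e(x)\big)&&\text{in }\Omega\times\,]-A,A[,\\
&\rho_\e(x)=\int_\Theta n_\e(x,\theta)\,d\theta,\qquad \partial_\theta n_\e(x,\pm A)=0&&\text{in }\Omega .
\end{aligned}\right.
\end{equation}
Here $\e$ measures the size of the mutations, $R$ is the growth rate, $\rho_\e$ accounts for the local competition, and $\D$ is a dispersion operator acting on $x$. L\'eculier and Mirrahimi \cite{LM} studied \eqref{E} when $\Omega$ is a finite union of intervals and
\begin{equation}\label{DL}
\D=-\Delta_x+L,\qquad L\phi(x)=\int_\Omega[\phi(x)-\phi(y)]K(x-y)\,dy,
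\end{equation}
with Neumann conditions and an even positive kernel $K$. Their main example is
\begin{equation}\label{quad}
R(x,\theta)=r-g(\theta-bx)^2 .
\end{equation}
Their main result \cite[Theorem 2]{LM}\footnote{Statements are numbered as in the arXiv version of \cite{LM}.} says that, along subsequences, $\rho_\e$ and $\e\log n_\e$ converge uniformly, and $n_\e$ converges to a measure carried by the zeros of an effective fitness. It leaves two questions open, both raised in \cite{LM}. Is the limit a finite sum of Dirac masses in $\theta$? Is it unique, so that the subsequences can be removed? In biological terms, does the population split into finitely many morphs, and does the environment determine them? We show that, for \eqref{quad}, the first answer is yes and the second is no.

\subsection{The state of the art}

Models of this type with local dispersion were derived in \cite{CM}, and the existence of steady states was studied in \cite{ADP}. The Hamilton--Jacobi approach to small mutations goes back to \cite{DJMP,BP}. It was applied to spatial propagation in \cite{BM}, and to the evolution of the dispersion rate in \cite{PS,LLP}; see also \cite{LL}. Without spatial structure, a positivity property of the competition kernel gives a unique evolutionarily stable distribution \cite{JR}.

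The closest results are the following. For two homogeneous habitats with quadratic selection, Mirrahimi \cite{M17} proved that the limit is unique and has at most two peaks. For \eqref{E}, it is shown in \cite[Proposition 2]{LM} that two monomorphic limits have the same $\rho$. It is also shown in \cite[Proposition 4]{LM} that, for \eqref{quad}, the limit is monomorphic when $g$ is below a non-explicit threshold. The fractional Laplacian with exterior Dirichlet conditions is proposed there as a further problem. We know of no earlier finiteness or non-uniqueness result for the polymorphic limits of \eqref{E}.

\subsection{The assumptions and the notations}

We write $f\asymp f'$ if $C^{-1}f'\le f\le Cf'$, and we denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the scalar product of $L^2(\Omega)$. Our first two assumptions are the following.
\begin{itemize}
\item[(H1)] The set $\Omega\subset\R^N$ is open and bounded, and $\D$ is a nonnegative self-adjoint operator on $L^2(\Omega)$. For $t>0$, $e^{-t\D}$ has a kernel $p_t\in C(\Ob\times\Ob)$, positive in $\Omega\times\Omega$, with $\int_\Omega p_t(x,y)\,dy\le1$. The positive normalized principal eigenfunction $h$ of $\D$ satisfies $p_1(x,y)\asymp h(x)h(y)$.
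\item[(H2)] $R\in C(\Ob\times\Theta)$.
\end{itemize}
The last condition in (H1) is a form of the intrinsic ultracontractivity of Davies and Simon \cite{DS}.

\begin{example}\label{ex1}
Let $\Omega$ be a finite union of smooth bounded domains with disjoint closures. Let $K\ge0$ be continuous and even, and positive if $\Omega$ is not connected. Then \eqref{DL}, with Neumann conditions, satisfies {\rm(H1)} with $\D1=0$ and $h$ constant. Indeed, $p_t$ is continuous by elliptic regularity. It is positive on $\Ob\times\Ob$ by Duhamel's formula and the positivity of the Neumann heat kernel on each component. This covers the setting of \cite{LM}.
\end{example}

\begin{example}
Let $\Omega$ be a bounded $C^{1,1}$ open set, connected or not, and let $\D=(-\Delta)^\alpha$, $0<\alpha<1$, with exterior Dirichlet conditions. For fixed $t$, the kernel is continuous in $\Omega\times\Omega$ and $p_t(x,y)\asymp\operatorname{dist}(x,\partial\Omega)^\alpha\operatorname{dist}(y,\partial\Omega)^\alpha$ by \cite[Theorem 1.1]{CKS}. Hence {\rm(H1)} holds.
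\end{example}

For $\rho\in C(\Ob)$, let $\lambda(\theta,\rho)$ be the lowest eigenvalue of $\D-R(\cdot,\theta)+\rho$, and let $\psi^\theta_\rho$ be the positive eigenfunction with $\|\psi^\theta_\rho\|=1$. Our third assumption is that some trait is viable:
\begin{itemize}
\item[(H3)] $\min_{\theta\in\Theta}\lambda(\theta,0)<0$.
\end{itemize}
A \emph{solution} of \eqref{E} is a bounded function $n_\e\ge0$, $n_\e\not\equiv0$, which belongs to the domain of the self-adjoint operator $\D_\e=\D-\e^2\partial_{\theta\theta}$ (with Neumann conditions at $\pm A$) and satisfies the equation.

\begin{definition}
An \emph{equilibrium} is a pair $(\rho,m)$, where $\rho\in C(\Ob)$ and $m\neq0$ is a finite nonnegative measure on $\Theta$, such that
\[
\rho=\int_\Theta\psi^\theta_\rho\,m(d\theta),\qquad \lambda(\cdot,\rho)\ge0\ \text{ on }\Theta,\qquad \supp m\subset Z(\rho):=\{\theta\in\Theta:\lambda(\theta,\rho)=0\}.
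\]
The points of $\supp m$ are the \emph{emergent traits}.
\end{definition}
When $\lambda(\cdot,\rho)\ge0$, we set $\Phi_\rho(\theta,\theta')=\big|\int_\theta^{\theta'}\sqrt{\lambda(s,\rho)}\,ds\big|$.

\subsection{The results and the strategy}

Our first result describes all the possible limits.

\begin{theorem}\label{T1}
Assume {\rm(H1)--(H3)}. Then \eqref{E} has a solution for every small $\e$. Any sequence of solutions with $\e\to0$ has a subsequence along which the following holds, for some equilibrium $(\rho,m)$.
\begin{enumerate}
\item $\rho_\e\to\rho$ uniformly, and $\rho\asymp h$.
\item $u_\e=\e\log(n_\e/h)$ converges uniformly to a Lipschitz function $u(\theta)$, which is a viscosity solution of
\begin{equation}\label{HJ}
-|u'|^2=-\lambda(\theta,\rho)\ \text{ in }]-A,A[,\qquad \partial_\nu u(\pm A)=0,\qquad \max u=0 .
\end{equation}
Moreover,
\begin{equation}\label{rep}
u(\theta)=\max_{\theta'\in Z(\rho)}\big[u(\theta')-\Phi_\rho(\theta,\theta')\big].
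\end{equation}
\item $n_\e\rightharpoonup\psi^\theta_\rho(x)\,dx\,m(d\theta)$ in the sense of measures, and $\supp m\subset\{u=0\}\subset Z(\rho)$.
\end{enumerate}
\end{theorem}
In Example \ref{ex1}, $h$ is constant and $\rho\in C^1(\Ob)$ by elliptic regularity, so this contains \cite[Theorem 2]{LM}. The next theorem answers the first question.

\begin{theorem}\label{T2}
Assume {\rm(H1)--(H3)} and let $(\rho,m)$ be an equilibrium.
\begin{enumerate}
\item Suppose that $\theta\mapsto R(\cdot,\theta)\in C(\Ob)$ extends analytically to an open interval containing $\Theta$, and that $R(\cdot,\theta_*)<0$ for some $\theta_*$ in this interval. Then $Z(\rho)$ is finite. Hence every limit of $n_\e$ has the form $\sum_i\varrho_i(x)\delta(\theta-\theta_i)$, with finitely many terms and $\varrho_i>0$ in $\Omega$.
\item Suppose that $\D1=0$ and $R=r-g(\theta-z(x))^2$, with $g>0$ and $z\in C(\Ob;\Theta)$. Set $G=g(\max z-\min z)^2$, and let $0=\omega_1<\omega_2\le\cdots$ be the eigenvalues of $\D$. Then $\rho$ determines $m$, and $d=\#Z(\rho)$ satisfies
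\begin{equation}\label{trace}
\frac{\omega_1+\dots+\omega_d}{d}\le\frac54\,G .
\end{equation}
In particular, for \eqref{DL} on a union of $N_c$ intervals, and for all $r$ and $K$,
\begin{equation}\label{count}
d\le\frac32N_c+\frac23|\Omega|\sqrt G .
\end{equation}
\item In the setting of item 2, suppose that $\omega_2>\frac52G$. Then there is exactly one equilibrium, and it has a single emergent trait $\bar\theta$. Every family of solutions satisfies $n_\e\rightharpoonup\rho(x)\delta(\theta-\bar\theta)$ and $u_\e\to-\Phi_\rho(\cdot,\bar\theta)$, without extraction.
\end{enumerate}
\end{theorem}
Item 1 applies to \eqref{quad} for every $A$. We do not claim that the constants are optimal. For comparison, the symmetric two-habitat model of \cite{M17} is dimorphic exactly when $\omega_2<G$.

Our main result answers the second question.

\begin{theorem}\label{T3}
Let $k\ge1$ and let $\D$ be given by \eqref{DL}. Consider the following property.
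\begin{itemize}
\item[$(\mathrm M_k)$] Assumption {\rm(H3)} holds. There are traits $0=\theta_0<\theta_1<\dots<\theta_k<A$, positive functions $\varrho_0,\dots,\varrho_k$ and, for every small $\e$, solutions $n^0_\e,\dots,n^k_\e$ of \eqref{E} such that, as $\e\to0$,
\[
n^i_\e\rightharpoonup\varrho_i(x)\,\delta(\theta-\theta_i)+\varrho_i(-x)\,\delta(\theta+\theta_i).
\]
The functions $\rho^i=\lim\rho^i_\e$ are pairwise distinct, and $u^i_\e\to-\min_\pm\Phi_{\rho^i}(\cdot,\pm\theta_i)$.
\end{itemize}
\begin{enumerate}
\item Let $\Omega=\,]-\ell,\ell[$, $b>0$ and $A\ge b\ell$. There exist $r,g>0$ and a smooth, even, positive kernel $K$ such that $(\mathrm M_k)$ holds for the quadratic growth rate \eqref{quad}.
\item Let $\Omega=-\Omega$ and $K$ be arbitrary in Example \ref{ex1}, and let $A>0$. Then $(\mathrm M_k)$ holds for some growth rate $R$ which is analytic in $\theta$, and of class $C^1$ if $K$ is.
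\end{enumerate}
\end{theorem}
The example in item 1 satisfies all the assumptions of \cite{LM}. Thus one environment can sustain either a single generalist or any one of $k$ pairs of specialists. A family that alternates between these solutions has no limit, so the subsequences in \cite[Theorem 2]{LM} cannot be removed. Item 2 includes purely local dispersion on a connected domain.

The kernel in item 1 is specially designed and is not monotone on $\R_+$. We leave open the uniqueness for \eqref{quad} on an interval with $K=0$, and we do not study the dynamical stability of the solutions.

Let us describe the main ideas. Theorem \ref{T1} rests on a Harnack inequality, which follows directly from the semigroup and replaces the Bernstein method of \cite{LM}. For \eqref{trace}, we show that the quadratic pencil $\D-R(\cdot,\theta)+\rho$ factorizes on the span of the functions $\psi^\theta_\rho$, $\theta\in Z(\rho)$, and we take a trace. This is inspired by the factorization theory of operator pencils \cite{Langer}.

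For Theorem \ref{T3}, we work near the extinction threshold. There the effect of a resident trait $\theta'$ on a trait $\theta$ is measured by the non-symmetric coefficient $\int(\psi_0^\theta)^2\psi_0^{\theta'}$. H\"older's inequality prevents two single traits from excluding each other, but symmetric pairs of traits can do so. A penalization then turns each pair into exact solutions of \eqref{E}. To obtain such coefficients with \eqref{quad}, we use long jumps. Since jumps that would leave $\Omega$ are suppressed, their total rate depends on $x$, and it can reproduce a prescribed even potential.

\subsection{Outline of the paper}

Section \ref{S2} contains the proof of Theorem \ref{T2}, and shows what can fail when $R$ is only $C^\infty$. In Section \ref{S3} we construct solutions and prove Theorem \ref{T3}. Section \ref{S4} gives the regularity estimates, and Section \ref{S5} the convergence part of Theorem \ref{T1}; these two sections use nothing from Sections \ref{S2} and \ref{S3} except Lemma \ref{Leig}. That lemma is proved in Appendix A, and the kernel of Theorem \ref{T3} is built in Appendix B.

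\section{Qualitative properties of the limit population}\label{S2}

We use the following standard facts.

\begin{lemma}\label{Leig}
Assume {\rm(H1)} and let $V\in C(\Ob)$. The lowest eigenvalue $\lambda$ of $\D+V$ is simple, and it is the only eigenvalue with a nonnegative eigenfunction. The normalized eigenfunction satisfies $\psi\asymp h$. The map $V\mapsto(\lambda,\psi)\in\R\times C(\Ob)$ is analytic, and the differential of $\lambda$ is $f\mapsto\int f\psi^2$. If $V=V_0+g(\theta-z)^2$ and $\lambda_2$ is the second eigenvalue, then
\begin{equation}\label{der}
\partial_\theta\lambda=2g\int_\Omega(\theta-z)\psi^2,\qquad
\partial_{\theta\theta}\lambda\ge2g-\frac{8g^2\|(\theta-z)\psi\|^2}{\lambda_2-\lambda}.
\end{equation}
\end{lemma}

\subsection{Finitely many emergent traits}

\begin{proof}[Proof of item 1 of Theorem \ref{T2}]
The function $\lambda(\cdot,\rho)$ is analytic on the larger interval. It is positive at $\theta_*$, because $\D\ge0$ and $\rho\ge0$. It therefore has finitely many zeros in $\Theta$, and Theorem \ref{T1} gives the form of the limit.
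\end{proof}

\begin{proof}[Proof of item 2 of Theorem \ref{T2}]
Let $\theta_1,\dots,\theta_d$ be any distinct points of $Z(\rho)$, and set $\psi_i=\psi_\rho^{\theta_i}$. Since $z$ takes its values in $\Theta$, \eqref{der} gives $\pm\partial_\theta\lambda(\pm A,\rho)\ge0$. Hence every minimum point of $\lambda(\cdot,\rho)$ on $\Theta$ is a critical point, even at the boundary, and $\theta_i=\int z\psi_i^2$. In particular $Z(\rho)\subset[\min z,\max z]$, so that
\[
\D\rho=\int_\Theta(R-\rho)\psi^\theta_\rho\,m(d\theta)\ge(r-G-\rho)\rho .
\]
Lemma \ref{Lmax} below yields $r-\rho\le G$. After translating $\theta$ and $z$, we may also assume that $gz^2\le G/4$.

\textbf{The factorization.} Set $P(\theta)=\D+\rho-r+g(\theta-z)^2$. The function $\theta\mapsto\langle\psi_i,P(\theta)\psi_j\rangle$ is a quadratic polynomial with leading coefficient $g\langle\psi_i,\psi_j\rangle$. It vanishes at $\theta_i$ and $\theta_j$. When $i=j$ this root is double, since $\theta_i=\int z\psi_i^2$. The polynomial is therefore $g(\theta-\theta_i)(\theta-\theta_j)\langle\psi_i,\psi_j\rangle$, which means that
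\begin{equation}\label{fact}
2\langle\psi_i,z\psi_j\rangle=(\theta_i+\theta_j)\langle\psi_i,\psi_j\rangle,\qquad
\langle\psi_i,P(0)\psi_j\rangle=g\,\theta_i\theta_j\langle\psi_i,\psi_j\rangle .
\end{equation}
If $\sum c_i\psi_i=0$, the second identity gives $\|\sum c_i\theta_i\psi_i\|^2=0$. By iteration, $\sum c_i\theta_i^n\psi_i=0$ for all $n$, so that all the $c_i$ vanish. The $\psi_i$ are thus linearly independent.

Let $\Pi$ be the orthogonal projection onto their span. On this span, define $T\psi_i=\theta_i\psi_i$ and $X=\Pi z\Pi$. Then \eqref{fact} reads
\[
T+T^*=2X,\qquad \Pi P(0)\Pi=g\,T^*T .
\]

\textbf{The trace.} Squaring the first identity, we get $\tr T^*T=2\tr X^2-\sum\theta_i^2\le2\tr X^2$. Since $\Pi z^2\Pi\ge X^2$, it follows that
\[
\tr\Pi\D\Pi=g\tr T^*T-g\tr\Pi z^2\Pi+\tr\Pi(r-\rho)\Pi\le g\tr X^2+dG\le\tfrac54dG .
\]
By the min-max principle, the left-hand side is at least $\omega_1+\dots+\omega_d$. As $\omega_j\to\infty$, the set $Z(\rho)$ is finite and \eqref{trace} holds. The linear independence of the $\psi_i$ shows that $\rho$ determines $m$.

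For \eqref{DL} in dimension one, $L\ge0$, and counting the Neumann eigenvalues gives $\omega_j\ge\pi^2(j-N_c)_+^2/|\Omega|^2$. Suppose that $d>\frac32N_c$. By Bernoulli's inequality and \eqref{trace},
\[
\Big(d-\frac32N_c\Big)^2\le d^2\Big(1-\frac{N_c}d\Big)^3\le\frac3d\sum_{j\le d}(j-N_c)_+^2\le\frac{15}{4\pi^2}|\Omega|^2G ,
\]
which implies \eqref{count}.
\end{proof}

\subsection{A weak selection leads to a unique limit}

\begin{proof}[Proof of item 3 of Theorem \ref{T2}]
If $d\ge2$, the left-hand side of \eqref{trace} is at least $\omega_2/2$. Hence $d=1$ for every equilibrium. We conclude with the argument of \cite[Proposition 2]{LM}. Consider two equilibria, with densities $\rho_1,\rho_2$ and traits $\theta_1,\theta_2$. Since $\rho_1$ is a multiple of $\psi^{\theta_1}_{\rho_1}$, it is a test function giving
\[
0\le\lambda(\theta_1,\rho_2)\|\rho_1\|^2\le\int_\Omega(\rho_2-\rho_1)\rho_1^2 .
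\]
Adding the symmetric inequality, we obtain $\int(\rho_1-\rho_2)^2(\rho_1+\rho_2)\le0$. Thus $\rho_1=\rho_2$, and the two equilibria coincide. The existence and the convergence follow from Theorem \ref{T1} and \eqref{rep}.
\end{proof}

\subsection{A smooth growth rate may lead to no limit}

The next examples show that analyticity cannot be replaced by smoothness in Theorem \ref{T2}, and that convergence may fail even when the solution is unique. They rely on the well-known sensitivity of double wells to small perturbations \cite{Simon4}.

\begin{proposition}\label{Psmooth}
Assume {\rm(H1)} and $\D1=0$. Let $R=1-W(\theta)$, with $W\in C^\infty(\Theta)$ and $\min W=0$. Then \eqref{E} has exactly one solution for small $\e$. One can choose $W$, with $\max W>1$, so that $n_\e$ converges to a measure without atoms in $\theta$. One can also choose it so that $n_\e$ does not converge.
\end{proposition}

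\begin{proof}
Let $(E_\e,\varphi_\e)$ be the principal Neumann eigenpair of $-\e^2\partial_{\theta\theta}+W$, with $\int\varphi_\e=1$. Note that $E_\e\to0$. A solution is the principal eigenfunction of an operator with separated variables, so $n_\e=\rho_\e\varphi_\e$ and $\D\rho_\e=(1-E_\e-\rho_\e)\rho_\e$. Lemma \ref{Lmax} gives $\rho_\e=1-E_\e$.

Suppose that $\{W=0\}$ consists of two nondegenerate intervals of different lengths, one in $]-A,0[$ and one in $]0,A[$. Let $I$ be the longer one. Then
\[
\int\big(|\varphi_\e'|^2+\e^{-2}W\varphi_\e^2\big)\le\frac{\pi^2}{|I|^2}\int\varphi_\e^2 .
\]
By compactness, $\varphi_\e$ converges uniformly to the principal Dirichlet eigenfunction of $I$. This is the first example.

Start from such a function $W_1$. Given $W_j$, choose $\e_j<1/j$ so that the corresponding $\varphi_{\e_j}$ has mass at least $0.9$ on the side of the longer interval. Then add to $W_j$ a small smooth nonnegative function, which shortens this interval and makes it the shorter one. This defines $W_{j+1}$. If the successive perturbations are small enough, $W_j$ converges in $C^\infty$ to some $W$ with $\min W=0$, and each of the masses above remains at least $0.8$ for $W$. Since the sides alternate, $\varphi_{\e_j}$ does not converge.
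\end{proof}

\section{Existence of several solutions of \eqref{E}}\label{S3}

We call the problem \emph{symmetric} if $\D$ is as in Example \ref{ex1}, $\Omega=-\Omega$ and $R(-x,-\theta)=R(x,\theta)$.

\subsection{A penalized problem}

With $W=0$, the next lemma gives the existence part of Theorem \ref{T1}.

\begin{lemma}\label{Lex}
Assume {\rm(H1)--(H3)}. Let $W\in C(\Theta)$ be nonnegative and vanish at a point where $\lambda(\cdot,0)<0$. Let $\tau:C(\Ob)\to\R_+$ be continuous and bounded on bounded sets. For small $\e$, equation \eqref{E} with $R$ replaced by $R-\tau(\rho_\e)W(\theta)$ has a solution, and $\rho_\e\le\max R$. If the problem is symmetric and $W$ is even, one can take $n_\e(-x,-\theta)=n_\e(x,\theta)$.
\end{lemma}

\begin{proof}
By (H3), $\max R>0$. Set $B=1+\max R$ and $M_0=B|\Omega|$. Let $(\mu(\rho),\phi_\rho)$ be the principal eigenpair of $\D_\e-R+\tau(\rho)W+\rho$, with $\iint\phi_\rho=1$. By Lemma \ref{Lmu}, $\mu(0)<0$ for small $\e$. On the convex set $\{\rho\in C(\Ob):0\le\rho\le B\}\times[0,M_0]$, consider the map
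\[
(\rho,M)\mapsto\Big(\min\Big\{B,\ M\int_\Theta\phi_\rho\,d\theta\Big\},\ \min\big\{M_0,\ (M-\mu(\rho))_+\big\}\Big).
\]
It is compact by Lemma \ref{Lhar}. It is continuous, by this compactness and the simplicity of $\mu(\rho)$. Schauder's theorem provides a fixed point $(\rho,M)$.

If $M=0$, then $\rho=0$ and $\mu(0)\ge0$, which is false. Hence $M>0$ and $\mu(\rho)\le0$, with equality if $M<M_0$. The function $\hat\rho=M\int\phi_\rho\,d\theta$ then satisfies
\[
\D\hat\rho\le\big(\max R-\min\{B,\hat\rho\}\big)\hat\rho ,
\]
and Lemma \ref{Lmax} gives $\hat\rho\le\max R$. Consequently $\rho=\hat\rho$, $M<M_0$ and $\mu(\rho)=0$, so that $M\phi_\rho$ is a solution. In the symmetric case, we restrict the map to even functions $\rho$.
\end{proof}

\subsection{Mutual exclusion leads to several limits}

The following criterion involves only the linear problem.

\begin{proposition}\label{Pcrit}
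Consider a symmetric problem with a growth rate $R_0$ such that $\theta\mapsto R_0(\cdot,\theta)\in C(\Ob)$ is smooth. Denote its eigenpairs by $\lambda_0(\theta,\rho)$ and $\psi^\theta_\rho$. Assume that $\lambda_0(\cdot,0)\ge0$ vanishes exactly at the points $\pm s_i$, where $0=s_0<\dots<s_k<A$, and has a positive second derivative at these points. Assume also that the numbers
\[
a_{li}=\int_\Omega(\psi_0^{s_l})^2\,(\psi_0^{s_i}+\psi_0^{-s_i})
\]
satisfy $a_{li}>a_{ii}$ for all $l\ne i$. Then $(\mathrm M_k)$ holds for $R=R_0+\gamma$, for every small $\gamma>0$.
\end{proposition}

\begin{proof}
Replacing $R_0$ by $R$ leaves the eigenfunctions unchanged, and $\lambda=\lambda_0-\gamma$.

\textbf{The candidate limits.} Choose small closed intervals $I_l$ centered at $s_l$, such that the sets $J_l=I_l\cup(-I_l)$ are disjoint and the following holds. For every small even $\rho\in C(\Ob)$, the even function $\lambda_0(\cdot,\rho)$ has a positive second derivative on $I_l$, and reaches its minimum over $I_l$ at an interior point $s_l(\rho)$. This point is a $C^1$ function of $\rho$, and $s_0(\rho)=0$. The minimum value $\Lambda_l(\rho)$ is also $C^1$, and its differential at $0$ is $f\mapsto\int f(\psi_0^{s_l})^2$.

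Fix $i$. By the implicit function theorem, the small solutions $(c,\rho)$, with $\rho$ even, of
\begin{equation}\label{curve}
\rho=c\,\big(\psi_\rho^{s_i(\rho)}+\psi_\rho^{-s_i(\rho)}\big)
\end{equation}
form a $C^1$ curve $\rho=\rho_i(c)$, with $\rho_i(0)=0$ and $\rho_i'(0)=\psi_0^{s_i}+\psi_0^{-s_i}$. The derivative of $\Lambda_l(\rho_i(c))$ at $c=0$ is $a_{li}$. Hence, for small $\gamma$, the equation $\Lambda_i(\rho_i(c))=\gamma$ has a unique small root $c_i\sim\gamma/a_{ii}$. Set $\rho^i=\rho_i(c_i)$ and $\theta_i=s_i(\rho^i)$. Since $a_{li}>a_{ii}$, we have, for small $\gamma$,
\begin{equation}\label{strict}
\Lambda_l(\rho^i)-\Lambda_i(\rho^i)>\gamma^2\qquad\text{for all }l\ne i .
\end{equation}

\textbf{The penalization.} Let $W\ge0$ be even and continuous, equal to $0$ on $J_i$ and to $1$ on the other $J_l$. Define
\[
\tau(\rho)=\max_{l\ne i}\Big(\min_{J_i}\lambda_0(\cdot,\rho)-\min_{J_l}\lambda_0(\cdot,\rho)+\gamma^2\Big)_+ ,
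\]
and let $n^i_\e$ be the symmetric solutions given by Lemma \ref{Lex}. Along a subsequence, $\tau(\rho^i_\e)$ converges. By Section \ref{S5}, a further subsequence converges to an even equilibrium $(\rho,m)$ for the growth rate $R-\tau(\rho)W$. Thus the function
\[
F=\lambda_0(\cdot,\rho)-\gamma+\tau(\rho)W
\]
is nonnegative and vanishes on $\supp m$.

For $l\neq i$, the definition of $\tau$ gives $F\ge\min_{J_i}F+\gamma^2>0$ on $J_l$. At a zero $\theta$ of $F$, we have
\[
\lambda_0(\theta,0)+\min\rho\le\lambda_0(\theta,\rho)\le\gamma .
\]
This has two consequences for small $\gamma$. First, all the zeros of $F$ lie in $\bigcup_lJ_l$, hence in $J_i$. Second, $\min\rho\le\gamma$, so that $\max\rho\le C\gamma$ by Lemma \ref{Lhar}. Here $C$ is independent of $\gamma\le1$, because the potentials are uniformly bounded.

It follows that the zeros of $F$ are $\pm s_i(\rho)$, and that $\Lambda_i(\rho)=\gamma$. As $m$ is even, $m=c(\delta_{s_i(\rho)}+\delta_{-s_i(\rho)})$, and \eqref{curve} holds with $0<c\le\|\rho\|\le C\gamma$. Therefore $c=c_i$ and $\rho=\rho^i$.

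\textbf{Conclusion.} The limit does not depend on the subsequence, so the whole family converges, with $\varrho_i=c_i\psi^{\theta_i}_{\rho^i}$. By \eqref{strict}, $\tau$ vanishes in a neighborhood of $\rho^i$. Hence $n^i_\e$ solves \eqref{E} itself for small $\e$. Finally $Z(\rho^i)=\{\pm\theta_i\}$, so the $\rho^i$ are distinct, and \eqref{rep} gives the limit of $u^i_\e$.
\end{proof}

\subsection{Generalists and specialists}

Both examples rest on one finite pattern. Let $S=\{\pm s_0,\dots,\pm s_k\}$, with $0=s_0<\dots<s_k$, and let $Y=\{\pm y_0,\dots,\pm y_k\}$ consist of $2k+2$ points. Set $\beta=\sqrt{2+2/(5k)}$, so that $\beta<1.6$. Define $P$ on $S\times Y$ by $P(0,y)=1$, by
\[
P(s_i,\pm y_i)=0.9,\qquad P(s_i,y_j)=\beta,\qquad P(s_i,-y_j)=0\qquad(i\ge1,\ j\ne i),
\]
and by $P(-s,-y)=P(s,y)$.

\begin{lemma}\label{Lpat}
The numbers $b_{li}=\sum_{y\in Y}P(s_l,y)^2\,[P(s_i,y)+P(-s_i,y)]$ satisfy $b_{li}>b_{ii}$ for $l\ne i$.
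\end{lemma}

\begin{proof}
We have $b_{li}=\sum_{j=0}^kq_{lj}p_{ij}$, where $p_{ij}=\sum_\pm P(s_i,\pm y_j)$ and $q_{ij}=\sum_\pm P(s_i,\pm y_j)^2$. The pair $(p_{ij},q_{ij})$ equals $(2,2)$ if $i=0$, $(1.8,1.62)$ if $j=i\ge1$, and $(\beta,\beta^2)$ otherwise. For distinct $i,l\ge1$, this gives
\begin{gather*}
b_{i0}-b_{00}=2\,(0.4-0.38),\qquad b_{0i}-b_{ii}=0.38\cdot1.8-0.4\beta,\\
b_{li}-b_{ii}=(\beta^2-1.62)(1.8-\beta).
\end{gather*}
These three numbers are positive.
\end{proof}

\begin{proof}[Proof of item 2 of Theorem \ref{T3}]
Take $S\subset\,]-A,A[$ and $Y\subset\Omega$. Let $\chi\in C_c^\infty(\R^N)$ be even, nonnegative and nonzero. For small $w>0$, set
\[
f_s(x)=1+w^{-2N/5}\sum_{y\in Y}P(s,y)\,\chi\Big(\frac{x-y}w\Big),\qquad s\in S .
\]
As $w\to0$,
\[
\|f_s\|^2\to|\Omega|,\qquad w^{N/5}\int_\Omega f_s^2f_{s'}\to\Big(\int\chi^3\Big)\sum_yP(s,y)^2P(s',y).
\]
By Lemma \ref{Lpat}, we can fix $w$ so that the functions $f_s/\|f_s\|$ satisfy the inequalities $a_{li}>a_{ii}$.

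Let $\log\Psi(x,\cdot)$ be the Lagrange polynomial taking the value $\log f_s(x)$ at each $s\in S$. Then $\Psi$ is smooth and positive, it equals $1$ near $\partial\Omega$, and $\Psi(-x,-\theta)=\Psi(x,\theta)$. Define
\[
R_0=\frac{\D\Psi}{\Psi}-\prod_{s\in S}(\theta-s)^2 .
\]
Then $\lambda_0(\theta,0)=\prod_s(\theta-s)^2$ and $\psi_0^s=f_s/\|f_s\|$, so Proposition \ref{Pcrit} applies.
\end{proof}

Item 1 requires the following result, which is proved in Appendix B.

\begin{proposition}\label{Pker}
For every $k\geq1$, there exist $\ell',r_0>0$ and a smooth, even, positive kernel $K'$ with the following property. For every $A'\ge\ell'$, the assumptions of Proposition \ref{Pcrit} hold on $]-\ell',\ell'[\,\times[-A',A']$, with the kernel $K'$ and $R_0=r_0-(\theta-x)^2$.
\end{proposition}

\begin{proof}[Proof of item 1 of Theorem \ref{T3}]
Set $\xi=\ell'/\ell$ and $A'=\xi A/b\ge\ell'$. By Propositions \ref{Pcrit} and \ref{Pker}, $(\mathrm M_k)$ holds for the primed problem with the growth rate $R_0+\gamma$. If $n'$ solves this problem with the parameter $\e/b$, then
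\[
n(x,\theta)=\xi^3b^{-1}\,n'(\xi x,\xi\theta/b)
\]
solves \eqref{E} on $]-\ell,\ell[\,\times\Theta$, with $K(x)=\xi^3K'(\xi x)$, $r=\xi^2(r_0+\gamma)$ and $g=\xi^4/b^2$.
\end{proof}

\section{Regularity results}\label{S4}

Throughout this section we assume (H1) and (H2).

\subsection{A maximum principle}

\begin{lemma}\label{Lmax}
Let $f$ belong to the domain of $\D$. If $c\ge0$ and $\D f<0$ a.e.\ on $\{f>c\}$, then $f\le c$. If $\D1=0$, $c\in\R$ and $\D f>0$ a.e.\ on $\{f<c\}$, then $f\ge c$.
\end{lemma}

\begin{proof}
Set $v=(f-c)_+$. Since $e^{-t\D}f\le c+e^{-t\D}v$, we have
\[
\langle e^{-t\D}f,v\rangle\le c\int v+\|v\|^2=\langle f,v\rangle .
\]
Letting $t\to0$ gives $\langle\D f,v\rangle\ge0$, hence $v=0$. For the second statement, apply the first one to $c-f$ at the level $0$.
\end{proof}

\subsection{A Harnack inequality and Lipschitz estimates}

\begin{lemma}\label{Lhar}
Let $n\ge0$, $n\not\equiv0$, satisfy $(\D_\e+V)n=0$, where $|V(x,\theta)|\le B$. Set $\bar n(\theta)=\int_\Omega hn\,dx$ and $\hat\rho=\int_\Theta n\,d\theta$. Then $n$ is continuous, $\bar n>0$, and
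\[
n(x,\theta)\asymp h(x)\bar n(\theta),\qquad \hat\rho\asymp h\,\langle h,\hat\rho\rangle,\qquad \e|\bar n'|\le C\bar n,
\]
with constants that depend only on $B$ and $\D$. The function $\hat\rho/\langle h,\hat\rho\rangle$ belongs to a compact subset of $C(\Ob)$ that depends only on $B$ and $\D$.
\end{lemma}

\begin{proof}
Since $n=e^{-(\D_\e+V)}n$, Trotter's formula gives $e^{-B}e^{-\D_\e}n\le n\le e^Be^{-\D_\e}n$. The operator $e^{-\D_\e}$ is the tensor product of $e^{-\D}$ and $e^{\e^2\partial_{\theta\theta}}$. By (H1), we deduce that
\[
n(x,\theta)\asymp h(x)\,\big(e^{\e^2\partial_{\theta\theta}}\bar n\big)(\theta).
\]
The last factor is bounded and positive. Multiplying by $h$ and integrating in $x$, we see that it is comparable to $\bar n$. This proves the first estimate, and the second follows by integration in $\theta$. As $\|n-e^{-t\D_\e}n\|_\infty\le tB\|n\|_\infty$, the function $n$ is a uniform limit of continuous functions.

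Testing the equation against $h$ gives $\e^2|\bar n''|\le C\bar n$. Hence $w=\e\bar n'/\bar n$ satisfies $\e w'+w^2\le C$ and $w(\pm A)=0$. The function $w$ decreases wherever $w^2>C$, so the boundary conditions force $w^2\le C$.

Finally, integrating the equation in $\theta$ gives $|\D\hat\rho|\le B\hat\rho$. Thus $\|\hat\rho-e^{-t\D}\hat\rho\|_\infty\le Ct\langle h,\hat\rho\rangle$. Since $e^{-t\D}$ is compact on $C(\Ob)$, the last statement follows.
\end{proof}

\subsection{The principal eigenvalue in both variables}

\begin{lemma}\label{Lmu}
Let $\mu_\e(\rho)$ be the lowest eigenvalue of $\D_\e-R+\rho$. Then $\mu_\e(\rho)\to\min_\Theta\lambda(\cdot,\rho)$ as $\e\to0$, uniformly in $\rho\in C(\Ob)$.
\end{lemma}

\begin{proof}
Dropping the derivative in $\theta$ from the Rayleigh quotient gives $\mu_\e\ge\min\lambda$. Let $\theta_*$ be a minimum point of $\lambda(\cdot,\rho)$. The test function $\psi_\rho^{\theta_*}(x)\,(1-|\theta-\theta_*|/\sqrt\e)_+$ gives
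\[
\mu_\e\le\lambda(\theta_*,\rho)+C\e+\sup_{|\theta-\theta'|\le\sqrt\e}\|R(\cdot,\theta)-R(\cdot,\theta')\|_\infty .\qedhere
\]
\end{proof}

\section{Convergence to the Hamilton--Jacobi equation}\label{S5}

We prove the three items of Theorem \ref{T1}. As needed in Section \ref{S3}, we allow $n_\e$ to solve \eqref{E} with a continuous growth rate $R_\e$ that converges uniformly to $R$. We extract subsequences without further mention.

\medskip\noindent\textbf{The convergence of $\rho_\e$.} We have $\D\rho_\e\le(\max R_\e-\rho_\e)\rho_\e$, so $\rho_\e$ is uniformly bounded by Lemma \ref{Lmax}. Lemma \ref{Lhar} then applies with uniform constants, and $\rho_\e\to\rho$ uniformly. As $n_\e$ is positive, the lowest eigenvalue of $\D_\e-R_\e+\rho_\e$ is $0$. Lemma \ref{Lmu} gives $\min\lambda(\cdot,\rho)=0$. By (H3), $\rho\not\equiv0$, and therefore $\rho\asymp h$.

\medskip\noindent\textbf{The convergence of $u_\e$.} By Lemma \ref{Lhar}, the functions $\bar u_\e=\e\log\bar n_\e$ are uniformly Lipschitz, and $|u_\e-\bar u_\e|\le C\e$. Since $\int\bar n_\e\,d\theta=\langle h,\rho_\e\rangle\asymp1$, we have $\max\bar u_\e\to0$. Hence $u_\e$ converges uniformly to a Lipschitz function $u(\theta)$ with $\max u=0$.

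Fix $\theta_*\in\Theta$ and set $U_\e(\theta)=\e\log\langle n_\e(\cdot,\theta),\psi_\rho^{\theta_*}\rangle$. Since $\psi_\rho^{\theta_*}\asymp h$, the functions $U_\e$ also converge uniformly to $u$. Testing \eqref{E} against $\psi_\rho^{\theta_*}$ shows that $U_\e\in C^2(\Theta)$, $U_\e'(\pm A)=0$ and
\[
\big|\e U_\e''+|U_\e'|^2-\lambda(\theta_*,\rho)\big|\le\|\rho_\e-\rho\|_\infty+\|R_\e(\cdot,\theta)-R(\cdot,\theta_*)\|_\infty .
\]
Let $\phi$ be smooth, and suppose that $u-\phi$ has a strict local maximum at $\theta_*$. Then $U_\e-\phi$ has local maxima at points $\theta_\e\to\theta_*$. If $\theta_\e$ is an interior point, then $\e\phi''+|\phi'|^2\ge\lambda(\theta_*,\rho)-o(1)$ at $\theta_\e$. If $\theta_\e=\pm A$, then $\partial_\nu\phi\le0$ there. In the limit,
\begin{equation}\label{sub}
|\phi'(\theta_*)|^2\ge\lambda(\theta_*,\rho),\qquad\text{or}\qquad\theta_*=\pm A\ \text{ and }\ \partial_\nu\phi(\theta_*)\le0 .
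\end{equation}
At a minimum point, the same argument gives the reverse inequalities. This proves \eqref{HJ}. As usual, \eqref{sub} extends to $C^1$ test functions and to non-strict maxima.

Formula \eqref{rep} is of a classical type (see \cite{Lions,M17}), and we recall the argument. The inequality $\ge$ holds because $|u'|\le\sqrt\lambda$ a.e. Conversely, fix $\theta\in\,]-A,A[$, $\kappa\in\,]0,1[$ and $\eta>0$, and set $\phi=\kappa(\Phi_\rho(\theta,\cdot)^2+\eta^2)^{1/2}$. At a point outside $Z(\rho)$, we have $|\phi'|^2<\lambda$, and also $\partial_\nu\phi>0$ if this point is $\pm A$. By \eqref{sub}, $u-\phi$ reaches its maximum in $Z(\rho)$. Letting $\eta\to0$ and $\kappa\to1$ gives \eqref{rep}, which extends to $\pm A$ by continuity. In particular, $\{u=0\}\subset Z(\rho)$.

\medskip\noindent\textbf{The convergence of $n_\e$.} Let $n$ and $\nu\neq0$ be the weak limits of $n_\e$ and $\bar n_\e$. Since $\bar n_\e$ is exponentially small on the compact subsets of $\{u<0\}$, we have $\supp\nu\subset\{u=0\}$. By Lemma \ref{Lhar}, $n=f(x,\theta)\,dx\,\nu(d\theta)$ with $f\asymp h$.

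Let $\varphi$ be an eigenfunction of $\D$, and let $\chi\in C^2(\Theta)$ satisfy $\chi'(\pm A)=0$. Testing \eqref{E} against $\varphi\chi$ and passing to the limit, we obtain
\[
\int_\Theta\chi(\theta)\,\big\langle f(\cdot,\theta),(\D-R(\cdot,\theta)+\rho)\varphi\big\rangle\,\nu(d\theta)=0 .
\]
Such functions $\chi$ are dense in $C(\Theta)$, and a countable basis of eigenfunctions spans a core of $\D$. Hence, for $\nu$-a.e.\ $\theta$, the function $f(\cdot,\theta)$ is a positive element of the kernel of $\D-R(\cdot,\theta)+\rho$. It follows that $f(\cdot,\theta)=c(\theta)\psi_\rho^\theta$, with $c\asymp1$. Setting $m=c\,\nu$ proves item 3. Taking the marginal in $x$ gives $\rho=\int\psi^\theta_\rho\,m(d\theta)$, so $(\rho,m)$ is an equilibrium. \qed

\section*{Appendix A -- Properties of $\lambda$}

\begin{proof}[Proof of Lemma \ref{Leig}]
By Trotter's formula, $e^{-(\D+V)}\phi\asymp h\langle h,\phi\rangle$ for $\phi\ge0$. This compact operator is thus positivity improving, which gives the simplicity, the characterization by positivity and $\psi\asymp h$. Continuity of $\psi$ follows as in Lemma \ref{Lhar}.

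The operator $(\D+1)^{-1}$ is compact on $C(\Ob)$, being the norm limit of $e^{-t\D}(\D+1)^{-1}$ as $t\to0$. Consider, in $\R\times C(\Ob)$, the system
\[
\psi=(\D+1)^{-1}[(1+\lambda-V)\psi],\qquad\|\psi\|^2=1 .
\]
Its linearization is Fredholm of index zero, and it is injective because $\lambda$ is simple. The analytic implicit function theorem applies, and the nearby solutions are principal eigenpairs because the spectral gap persists.

The derivatives are given by the usual perturbation formulas \cite{Kato}. In particular,
\[
\partial_{\theta\theta}\lambda=2g-2\langle v,(\D+V-\lambda)^{-1}v\rangle,
\]
where $v$ is the component of $2g(\theta-z)\psi$ orthogonal to $\psi$. This gives \eqref{der}.
\end{proof}

\section*{Appendix B -- Proof of Proposition \ref{Pker}}

We drop the primes. We first build a matrix with the required properties, and then a kernel for which the eigenvalue problem reduces to this matrix.

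\subsection*{B.1 -- A finite network}

In Lemma \ref{Lpat}, take $s_i=5^i$ for $1\le i\le k$ and $y_j=5^{k+1+j}$, and set $\Sigma=S\cup Y$. Expansions in base $5$ with digits in $\{-2,\dots,2\}$ are unique. Hence, for $s\in S$, $y\in Y$ and $z,z'\in\Sigma$,
\begin{equation}\label{sidon}
z-z'=s-y\quad\Longrightarrow\quad(z,z')=(s,y)\ \text{ or }\ (z,z')=(-y,-s).
\end{equation}
Let $\sigma>0$ be small and let $t\in[-\sigma,\sigma]^{k+1}$. Define a symmetric matrix $M$, indexed by $\Sigma$, by
\[
M_{ss}=t_i\ \ (s=\pm s_i),\qquad M_{yy}=1,\qquad M_{sy}=M_{ys}=-\sigma P(s,y)\big(1+(s-y)^2\big),
\]
all other entries being zero. Let $e_1(\theta)\le e_2(\theta)$ be the two lowest eigenvalues of
\[
H(\theta)=M+\operatorname{diag}\big((\theta-z)^2\big)_{z\in\Sigma},
\]
and set $I_s=[s-2\sqrt\sigma,s+2\sqrt\sigma]$. All the estimates below are uniform in $t$.

We have $2|\sum M_{sy}v_sv_y|\le\frac12\sum_Yv_y^2+C\sigma^2\sum_Sv_s^2$. Therefore, for small $\sigma$,
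\begin{equation}\label{M1}
M\ge-2\sigma,\qquad e_1(\theta)\ge2\sigma\quad\text{if }\operatorname{dist}(\theta,S)\ge2\sqrt\sigma .
\end{equation}
For $\theta\in I_s$ with $s=\pm s_i$, the same inequality and a comparison with the diagonal part give
\begin{equation}\label{M2}
t_i+(\theta-s)^2-C\sigma^2\le e_1(\theta)\le t_i+(\theta-s)^2,\qquad e_2(\theta)\ge\tfrac12 .
\end{equation}
For such $\theta$, the nonnegative unit eigenvector $v(\theta)$ is within $O(\sigma)$ of the basis vector indexed by $s$. Row $y$ of the eigenvalue equation then yields $v_y(\theta)=\sigma\,(P(s,y)+o(1))$ as $\sigma\to0$.

Set $\alpha_z=1$ for $z\in S$ and $\alpha_z=\sigma^{-4}$ for $z\in Y$. For $l\neq i$, $\theta\in I_{s_l}$ and $\theta'\in I_{s_i}$, Lemma \ref{Lpat} gives
\begin{equation}\label{M3}
\sum_{z\in\Sigma}\alpha_z\big[v_z(\theta)^2-v_z(\theta')^2\big]\big[v_z(\theta')+v_z(-\theta')\big]=\frac{b_{li}-b_{ii}+o(1)}{\sigma}\ge1 .
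\end{equation}
We now fix $\sigma\le1/256$ such that \eqref{M1}--\eqref{M3} hold, with $C\sigma^2\le\sigma/2$ in \eqref{M2}. From now on, the constants may depend on $\sigma$, but not on $t$ or on the small parameter $\eta$ introduced below.

\subsection*{B.2 -- The kernel}

Set $\ell=\eta^{-5}$, $\Omega=\,]-\ell,\ell[$, $w_z=\eta/\alpha_z^2$ and
\[
\phi_z(x)=\pi^{-1/4}w_z^{-1/2}e^{-(x-z)^2/(2w_z^2)} .
\]
The function $\phi_z$ is the normalized ground state on $\R$ of $-\partial_{xx}+w_z^{-4}(x-z)^2-w_z^{-2}$, whose first two eigenvalues are $0$ and $2w_z^{-2}$. Fix an even function $\chi\in C_c^\infty(]-\frac12,\frac12[)$, with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$. The potential
\[
V(x)=\eta^{-4}+\sum_{z\in\Sigma}\chi(x-z)\big[w_z^{-4}(x-z)^2-w_z^{-2}+M_{zz}-\eta^{-4}\big]
\]
is smooth and even. It satisfies
\begin{equation}\label{V}
V\ge-C\eta^{-2},\qquad |V'|\le C_1\eta^{-4},\qquad V\ge c\eta^{-4}\ \text{ on }F=\{\operatorname{dist}(\cdot,\Sigma)\ge\tfrac18\}.
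\end{equation}

\textbf{The long jumps.} Fix an even nonnegative $\zeta\in C_c^\infty(\R)$, equal to $1$ on $\Sigma+[-\frac12,\frac12]$. Set
\[
\kappa=\tfrac12V'+C_1\eta^{-4}\zeta\ge0,\qquad K_1(x)=\kappa(|x|-\ell).
\]
Since $V$ and $\zeta$ are even, we have, for all $x\in\Omega$,
\begin{equation}\label{loss}
\int_\Omega K_1(x-x')\,dx'=\int_{-\infty}^{x}\kappa+\int_{-\infty}^{-x}\kappa=V(x)+c_1,\qquad c_1=\eta^{-4}\Big(C_1\int\zeta-1\Big).
\end{equation}
On the support of $K_1(x-x')$, we have $\ell/2\le|x-x'|\le|x-\theta|+|x'-\theta|$ for every $\theta\in\R$. As $\|K_1\|_{L^1}\le C\eta^{-4}$, Young's inequality gives
\begin{equation}\label{gain}
|\langle K_1*\psi,\psi\rangle|\le\frac4\ell\|K_1\|_{L^1}\|\psi\|\,\|(x-\theta)\psi\|\le C\eta\big(\|\psi\|^2+\|(x-\theta)\psi\|^2\big),
\end{equation}
where $\psi$ is extended by zero outside $\Omega$.

\textbf{The short jumps.} By scaling, the positive number
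\[
\Gamma=\iint_{\R^2}\frac1\eta\,\chi\Big(\frac{x-x'-s+y}{\eta}\Big)\phi_s(x)\phi_y(x')\,dx\,dx'
\]
does not depend on $\eta$, $s\in S$ or $y\in Y$. Define
\[
K_0(x)=\frac1{\Gamma\eta}\sum_{s\in S,\ y\in Y}|M_{sy}|\,\chi\Big(\frac{x-s+y}{\eta}\Big).
\]
This kernel is even, and $c_0=\int K_0$ does not depend on $\eta$ or $t$. By \eqref{sidon} and the Gaussian decay, $\langle K_0*\phi_{z'},\phi_z\rangle$ equals $-M_{zz'}+O(\eta)$ if $z\ne z'$, and $O(\eta)$ if $z=z'$. The function $k_0(x)=c_0-\int_\Omega K_0(x-x')\,dx'$ takes its values in $[0,c_0]$ and vanishes for $|x|\le\ell/2$.

We take
\[
K=K_0+K_1+\ell^{-2},\qquad r_0=c_0+c_1,\qquad R_0=r_0-(\theta-x)^2 .
\]
The kernel $K$ is smooth, even and positive, and it depends continuously on $t$. Let $Q_\theta$ be the quadratic form of $\D-R_0(\cdot,\theta)$ on $H^1(\Omega)$. By \eqref{loss} and \eqref{gain}, uniformly in $\theta\in\R$,
\begin{equation}\label{Q}
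\begin{aligned}
Q_\theta(\psi)&=q(\psi)+\|(x-\theta)\psi\|^2+O(\eta)\big(\|\psi\|^2+\|(x-\theta)\psi\|^2\big),\\
q(\psi)&=\int_\Omega\big(|\psi'|^2+V\psi^2\big)-\langle K_0*\psi,\psi\rangle-\int_\Omega k_0\psi^2 .
\end{aligned}
\end{equation}

\subsection*{B.3 -- Reduction to the network}

For bounded $\theta$, the Gaussian decay gives
\begin{equation}\label{up}
Q_\theta\Big(\sum_zv_z\phi_z\Big)=v\cdot H(\theta)v+O(\eta)|v|^2,\qquad\Big\|\sum_zv_z\phi_z\Big\|^2=(1+O(\eta))|v|^2 .
\end{equation}

For the lower bound we use the standard localization method of \cite{Simon1}. Fix a smooth partition of unity $\sum_z\chi_z^2+\chi_\infty^2=1$ by nonnegative functions, where $\chi_z=1$ on $\{|x-z|\le\frac18\}$ and $\chi_z=0$ on $\{|x-z|\ge\frac14\}$. Let $\theta\in\R$, $\|\psi\|=1$ and $Q_\theta(\psi)\le1$. Set
\[
v_z=\langle\chi_z\psi,\phi_z\rangle,\qquad f=\psi-\sum_zv_z\phi_z .
\]
By \eqref{Q}, $\int(|\psi'|^2+V\psi^2)+\frac12\|(x-\theta)\psi\|^2\le C$. With \eqref{V}, this gives $\int_{F\cap\Omega}\psi^2\le C\eta^2$ and $\|\psi'\|\le C/\eta$. The function $\chi_\infty$ and the derivatives of all the cut-off functions are supported in $F$, where $V\ge0$. The localization formula and the spectral gap of the harmonic oscillators therefore give
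\[
\int_\Omega\big(|\psi'|^2+V\psi^2\big)\ge\sum_z\Big(M_{zz}\|\chi_z\psi\|^2+2w_z^{-2}\|\chi_z\psi-v_z\phi_z\|_{L^2(\R)}^2\Big)-C\eta^2 .
\]
Consequently $\|\chi_z\psi-v_z\phi_z\|\le C\eta$, and
\begin{equation}\label{rem}
\|f\|\le C\eta,\qquad\|f'\|\le C/\eta,\qquad|v|^2=1+O(\eta),\qquad q(\psi)\ge v\cdot Mv-C\eta .
\end{equation}
It follows that $\|(x-\theta)\psi\|\le C$. Since most of the mass of $\psi^2$ lies near $\Sigma$, we get $|\theta|\le C$. Then
\[
\|(x-\theta)\psi\|^2\ge\sum_z\|(x-\theta)\chi_z\psi\|^2\ge\sum_z(z-\theta)^2v_z^2-C\eta ,
\]
and we conclude that
\begin{equation}\label{low}
Q_\theta(\psi)\ge v\cdot H(\theta)v-C\eta .
\end{equation}

\subsection*{B.4 -- Conclusion}

Write $\lambda_0(\theta)=\lambda_0(\theta,0)$, and take $\eta$ small.

\textbf{Away from the wells.} If $\operatorname{dist}(\theta,S)\ge2\sqrt\sigma$, then $\lambda_0(\theta)\ge\sigma$ by \eqref{M1} and \eqref{low}.

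\textbf{In the wells.} Let $\theta\in I_s$. By \eqref{up} and \eqref{low}, $|\lambda_0(\theta)-e_1(\theta)|\le C\eta$. The second eigenvalue of $Q_\theta$ is at least $\frac13$. Otherwise, the linear and almost isometric map $\psi\mapsto v$ would produce a plane on which $v\cdot H(\theta)v\le(\frac13+C\eta)|v|^2$, contradicting \eqref{M2}. Since $e_1(\theta)\le5\sigma$, the spectral gap is at least $\frac14$. By \eqref{Q}, \eqref{rem} and \eqref{M1},
\[
\|(x-\theta)\psi_0^\theta\|^2\le5\sigma+2\sigma+C\eta\le8\sigma .
\]
Hence \eqref{der} gives $\lambda_0''\ge2-256\sigma\ge1$ on $I_s$.

\textbf{The competition coefficients.} For $\theta\in I_s$, the vector $v\ge0$ associated with $\psi_0^\theta$ satisfies $v\cdot H(\theta)v\le e_1(\theta)+C\eta$. By \eqref{M2}, $v=v(\theta)+O(\sqrt\eta)$. By \eqref{rem},
\[
\|f\|_\infty^2\le C\|f\|\,\|f\|_{H^1}\le C,
\]
so $f$ is bounded in $L^3$. On the other hand, $\int_\R\phi_z^3=c_*\eta^{-1/2}\alpha_z$ for an absolute constant $c_*>0$. Therefore, uniformly for $\theta,\theta'\in\bigcup_sI_s$ and in $t$,
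\begin{equation}\label{cubic}
\eta^{1/2}\int_\Omega(\psi_0^\theta)^2\psi_0^{\theta'}=c_*\sum_z\alpha_z\,v_z(\theta)^2v_z(\theta')+o(1)\qquad\text{as }\eta\to0 .
\end{equation}

\textbf{The choice of $t$.} Fix $\eta$ small, and set $D_i(t)=\min_{I_{s_i}}\lambda_0$. This is a continuous function of $t$, and $|D_i(t)-t_i|\le\sigma/2+C\eta\le\sigma$ by \eqref{M2}. The map $t\mapsto t-D(t)$ thus sends $[-\sigma,\sigma]^{k+1}$ into itself. By Brouwer's theorem, there is a $t$ with $D(t)=0$.

For this $t$, the even function $\lambda_0$ is nonnegative on $\R$. It has exactly one zero in each $I_s$, this zero is nondegenerate, and there is no other zero. In particular $r_0>0$. Finally, \eqref{M3} and \eqref{cubic} give $a_{li}>a_{ii}$ for $l\ne i$ at these zeros. All the assumptions of Proposition \ref{Pcrit} are satisfied, for every $A\ge\ell$. \qed

\end{document}
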